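\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\jj}{{\mathrm J}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sE}{{\mathscr E}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sM}{{\mathscr M}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue}

\begin{document}

\title{A short proof of the Riemann-Hurwitz-Pl\"ucker formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

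\subjclass[2020]{Primary 14H99, 14C20.}
\keywords{Inflection point, Riemann-Hurwitz formula, Pl\"ucker formula, secant bundle}

\begin{abstract}
We give a short proof of the theorem of Osserman and Zahariuc on the
inflection points of a morphism from a curve $C$ relative to an
$n$-dimensional algebraic family of divisors on the target. We show that
their inflection divisor, which is defined by an excess intersection, is the
restriction to the small diagonal of an effective divisor on $C^{n+1}$. The
multiplicities are therefore nonnegative, and their positivity reduces to
the fact that a complete affine variety is a point. The proof applies in all
characteristics, and to arbitrary projective parameter schemes.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, the ground field $\kk$ is algebraically closed, with no
restriction on its characteristic.

The Riemann-Hurwitz formula counts the ramification points of a map of
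curves, and the Pl\"ucker formula counts the inflection points of a curve in
projective space (see \cite[Proposition 1.1]{EH83}). Osserman and Zahariuc
\cite{OZ18} showed that these are two instances of one formula, in which the
target is any smooth projective variety and inflection is measured against a
family of divisors. The purpose of this note is to give a simpler proof of
their theorem. For the introduction, we take the following setting.

\begin{sit}\label{sit:basic}
Fix a morphism $f:C\to X$ from a smooth projective curve to a smooth
projective variety, and a flat family $\cD\subseteq X\times S$ of divisors
on $X$, parametrized by an $n$-dimensional projective variety $S$.
\end{sit}

\begin{defn}\label{def:inflection}
A point $p\in C$ is an \emph{inflection point} if $f^*\cD_z\geq (n+1)p$ for
some $z\in S$. This inequality is deemed to hold for every $p$ when
$f(C)\subseteq\cD_z$. We write $I$ for the set of inflection points.
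\end{defn}

Two invariants of the family enter the formula. Let
$\cD^m_S\subseteq X^m\times S$ be the $m$th fiber power of $\cD$ over $S$.
The pushforward of $[\cD^n_S]$ to $X^n$ is $N\cdot[X^n]$ for an integer $N$.
The pushforward of $[\cD^{n+1}_S]$ to $X^{n+1}$ is a divisor, and we let
$\sH\in\mathrm{Pic}(X)$ be the restriction of its class to the small
diagonal.

\begin{thm}[{\cite[Theorem 1.3]{OZ18}}]\label{thm:intro}
In Situation \ref{sit:basic}, suppose that $I$ is finite. Then there are
integers $m_p\geq 0$ with
\[
\sum_{p\in I}m_p\,p\ \sim\ f^*\sH+\binom{n+1}{2}N K_C .
\]
If the classifying morphism $S\to\Hilb(X)$ is generically finite, then every
$m_p$ is positive, and if it is not, then every $m_p$ is zero.
\end{thm}

We will prove the general form of this result, \cite[Theorem 4.2]{OZ18},
which is Theorem \ref{thm:main} below. There $S$ may be any projective
scheme of dimension at most $n$, and the $m_p$ are specified: they are the
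local contributions to the top Chern class of a jet bundle on $C\times S$.

The class of $\sum m_p\,p$ is found by a short computation with the Whitney
formula, which we take over from \cite{OZ18} in condensed form. The
difficulty lies in the signs of the $m_p$, since the relevant section of the
jet bundle can vanish in excess dimension. In \cite[\S4]{OZ18} this is
handled by a second construction of localized Chern classes using a
filtration, a comparison of the two constructions, a positivity criterion
for `algebraically base-point free' line bundles, and the functoriality of
the multiplicities in $S$.

We replace these four steps by pulling apart the $n+1$ coincident points.
The conditions
\[
p_1+\dots+p_{n+1}\leq f^*\cD_z
\]
define a locus in $C^{n+1}\times S$ which is finite over $S$, because a
divisor on a curve has only finitely many subdivisors. This locus thus
\emph{always} has the expected dimension $n$. It pushes forward to an
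effective divisor $R$ on $C^{n+1}$, and $\sum m_p\,p$ is the restriction of
$R$ to the small diagonal. What remains is the set-theoretic question of
whether $R$ passes through $(p,\dots,p)$, which we settle by looking at a
member of the family with the highest contact at $p$.

The idea of separating the points is classical for linear series, where it
amounts to obtaining the Wronskian from $\det(s_i(p_j))$ by dividing by the
Vandermonde determinant and letting the $p_j$ collide. The bundles we use
are the secant bundles of Schwarzenberger \cite{Sc64} and Mattuck
\cite{Ma65}; see \cite[Chapter VIII]{ACGH85} for their role in the study of
divisors subordinate to a linear series and in de Jonqui\`eres' formula.
Contact problems for algebraic families of divisors were also studied by
Vainsencher \cite{Va81}. Our contribution is the use of $R$ to determine the
signs of the $m_p$, together with the dimension argument of Proposition
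\ref{prop:support}. No result of \cite{OZ18} is used in the proof. In
\S\ref{S:special} we identify $R$ in the two classical cases.

\subsection*{Conventions}
Varieties are integral, and points are closed unless they are called
generic. A flat family of divisors is a relative effective Cartier divisor.
We follow \cite{Fu98} for intersection theory, and we write $\pr$ for any
projection $Y\times S\to Y$, or a restriction of it.

\section{Preliminaries}\label{S:prelim}

We begin by recalling the standard properties of localized top Chern
classes. Let $Y$ be a smooth projective variety, $S$ a projective scheme,
and $\sigma$ a section of a vector bundle $\sE$ of rank $r$ on $Y\times S$.
Write $Z(\sigma)$ for its zero scheme, and $B(\sigma)\subseteq Y$ for the
image of $Z(\sigma)$. The \emph{localized top Chern class} of $\sigma$ is
$0^![Y\times S]\in A_*(Z(\sigma))$, where $0$ is the zero section of $\sE$
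and $Y\times S$ maps to the total space of $\sE$ by $\sigma$. We set
\[
\zeta(\sigma)=\pr_*0^![Y\times S]\in A_*(B(\sigma)).
\]
When $S$ is a variety, \cite[Proposition 14.1(a)--(c)]{Fu98} gives the
following.
\begin{itemize}
\item[(Z1)] The image of $0^![Y\times S]$ in $A_*(Y\times S)$ is
$c_r(\sE)\cap[Y\times S]$.
\item[(Z2)] Every component of $Z(\sigma)$ has codimension at most $r$. If
all have codimension exactly $r$, then $0^![Y\times S]$ is a linear
combination of these components in which every coefficient is positive.
\item[(Z3)] If $\sigma$ is a regular section, then
$0^![Y\times S]=[Z(\sigma)]$.
\end{itemize}

A morphism $\varphi:Y'\to Y$ of smooth projective varieties is lci, so it
has refined Gysin maps $\varphi^!$. These are functorial, and they commute
with proper pushforward, flat pullback and other Gysin maps
\cite[Theorems 6.2, 6.4, 6.5 and Proposition 6.6(c)]{Fu98}.

\begin{lem}\label{lem:base-change}
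Suppose that $S$ is a variety, and let $\sigma'$ be the pullback of $\sigma$
to $Y'\times S$. Then $B(\sigma')=\varphi^{-1}B(\sigma)$ as sets, and
$\zeta(\sigma')=\varphi^!\zeta(\sigma)$ in $A_*(B(\sigma'))$.
\end{lem}

\begin{proof}
The first assertion is clear. Flat pullback of $\varphi^![Y]=[Y']$ gives
$\varphi^![Y\times S]=[Y'\times S]$, so
\[
\varphi^!\pr_*0^![Y\times S]=\pr_*0^!\varphi^![Y\times S]
=\pr_*0^![Y'\times S].
\]
By \cite[Theorem 6.2(c)]{Fu98}, the last $0^!$ may be computed with the zero
section of the pullback of $\sE$, so the last term is $\zeta(\sigma')$.
\end{proof}

In particular, taking $S$ to be a point and $r=1$, we see that if $R$ is an
effective divisor on $Y$ not containing $\varphi(Y')$, then $\varphi^![R]$
is the usual pullback divisor $\varphi^*R$.

\section{Intersection theoretic calculations}\label{S:class}

In this section we recall from \cite{OZ18} the definition of the inflection
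divisor, and we compute its class. The general setting is as follows.

\begin{sit}\label{sit:general}
Let $f:C\to X$ and $\cD\subseteq X\times S$ be as in Situation
\ref{sit:basic}, except that $S$ is now any projective scheme of dimension
at most $n$. Assume that the set $I$ of Definition \ref{def:inflection} is
finite. Let $\sM$ be the pullback of $\sO(\cD)$ to $C\times S$, and $s$ the
pullback of its canonical section.
\end{sit}

Since $I$ is finite, no $\cD_z$ contains $f(C)$. Hence $E_z=f^*\cD_z$ is an
effective divisor on $C$ for every $z\in S$.

The relative jet bundle $\jj=\jj^n_{C\times S/S}\sM$ has rank $n+1$, with
fiber $H^0(\sM_z|_{(n+1)p})$ at $(p,z)$. The section $s$ induces a section
$\tilde s$ of $\jj$, which vanishes at $(p,z)$ exactly when
$E_z\geq(n+1)p$. Thus $B(\tilde s)=I$.

\begin{defn}\label{def:mp}
The \emph{multiplicities} $m_p\in\zz$ are defined by
\[
\zeta(\tilde s)=\sum_{p\in I}m_p\,p\quad\text{in }A_*(I)=\zz^I .
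\]
For $m\geq0$, we also set $\fh_m=\delta_X^*\pr_*[\cD^m_S]\in A_*(X)$, where
$\delta_X:X\to X^m$ is the diagonal morphism.
\end{defn}

These are the multiplicities and the classes of
\cite[Definitions 4.1 and 3.2]{OZ18}. In Situation \ref{sit:basic}, we have
$\fh_n=N\cdot[X]$, and $\fh_{n+1}$ is the divisor class $\sH$.

\begin{prop}\label{prop:class}
In Situation \ref{sit:general}, suppose that $S$ is a variety. Then
\begin{equation}\label{eq:main}
\sum_{p\in I}m_p\,p=f^*\fh_{n+1}+\binom{n+1}{2}K_C\cdot f^*\fh_n
\quad\text{in }A_*(C).
\end{equation}
\end{prop}

\begin{proof}
Put $\lambda=c_1(\sM)$ and $\kappa=c_1(\pr^*\omega_C)$. The subscheme
$\cD^m_S\subseteq X^m\times S$ is the zero scheme of a section of the direct
sum of the $m$ pullbacks of $\sO(\cD)$. This section is regular: on the zero
scheme of the preceding equations, each equation cuts out a base change of
the relative Cartier divisor $\cD$. We apply Lemma \ref{lem:base-change} to
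$\delta_X\circ f:C\to X^m$, along which the bundle pulls back to
$\sM^{\oplus m}$. By (Z3) and (Z1), we obtain
\begin{equation}\label{eq:hm}
f^*\fh_m=\pr_*\bigl(\lambda^m\cap[C\times S]\bigr).
\end{equation}
Next, order of vanishing filters $\jj$ with quotients
$\sM\otimes\pr^*\omega_C^{\otimes k}$ for $0\leq k\leq n$. As $\kappa^2=0$,
the Whitney formula gives
\[
c_{n+1}(\jj)=\prod_{k=0}^n(\lambda+k\kappa)
=\lambda^{n+1}+\binom{n+1}{2}\kappa\lambda^n .
\]
Cap with $[C\times S]$ and push forward to $C$. Then \eqref{eq:main} follows
from (Z1), \eqref{eq:hm} and the projection formula.
\end{proof}

\section{Multiplicities}\label{S:mult}

We now determine the signs of the $m_p$, and so prove the main theorem in
the following form. Let $h:S\to\Hilb(X)$ be the classifying morphism of
$\cD$.

\begin{thm}[{\cite[Theorem 4.2]{OZ18}}]\label{thm:main}
In Situation \ref{sit:general}, the formula \eqref{eq:main} holds, and
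$m_p\geq0$ for every $p\in I$. Furthermore, $m_p>0$ if and only if $S$ has
an irreducible component $S_0$ such that $\dim h(S_0)=n$ and
$E_z\geq(n+1)p$ for some $z\in S_0$.
\end{thm}

Until the final proof we assume that $S$ is a variety. The $E_z$ then have a
common degree $d$.

Let $k\geq1$. In $(C^k\times S)\times C$, with points $(p_1,\dots,p_k,z,q)$,
let $\Gamma$ be the sum of the $k$ divisors $\{q=p_i\}$. It is finite and
flat of degree $k$ over $C^k\times S$. Pull $\sM$ and $s$ back to $\Gamma$
using $(q,z)$, and push them forward to $C^k\times S$. The result is the
\emph{secant bundle}, of rank $k$, together with a section $\sigma_k$, and
both are compatible with base change. The value of $\sigma_k$ at
$(p_1,\dots,p_k,z)$ is the restriction of $s_z$ to the subscheme
$p_1+\dots+p_k$. Writing $W_k=Z(\sigma_k)$ and $B_k=B(\sigma_k)$, we
therefore have, as sets,
\begin{align*}
W_k&=\{(p_1,\dots,p_k,z):p_1+\dots+p_k\leq E_z\},\\
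B_k&=\{(p_1,\dots,p_k):p_1+\dots+p_k\leq E_z\text{ for some }z\in S\}.
\end{align*}
The fibers of $W_k\to S$ are finite, so $\dim W_k\leq\dim S$. Together with
the first part of (Z2), this shows that
\begin{equation}\label{eq:pure}
\text{every irreducible component of $W_k$ has dimension $\dim S$.}
\end{equation}

Nonnegativity is now immediate. Let $\delta:C\to C^{n+1}$ be the small
diagonal.

\begin{prop}\label{prop:restriction}
Suppose that $S$ is a variety of dimension $n$. Then $R=\zeta(\sigma_{n+1})$
is an effective divisor on $C^{n+1}$, whose support is the union of the
$n$-dimensional components of $B_{n+1}$. It does not contain $\delta(C)$,
and
\[
\sum_{p\in I}m_p\,p=\delta^*R
\]
as divisors on $C$. In particular $m_p\geq0$, and $m_p>0$ if and only if
$\delta(p)$ lies on an $n$-dimensional component of $B_{n+1}$.
\end{prop}

\begin{proof}
By \eqref{eq:pure} we have $\dim B_{n+1}\leq n$, so $A_n(B_{n+1})$ is the
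group of $n$-cycles on $B_{n+1}$. By \eqref{eq:pure} and (Z2), $R$ is the
pushforward of a positive combination of all the components of $W_{n+1}$.
This proves the first assertion. Since $\delta^{-1}(B_{n+1})=I$ is finite,
$R$ does not contain $\delta(C)$.

Under base change by $\delta$, the divisor $\Gamma$ becomes the $n$th
infinitesimal neighborhood of the diagonal $\{q=p\}$. By the definition of
jet bundles, the secant bundle and $\sigma_{n+1}$ thus pull back to $\jj$
and $\tilde s$. Lemma \ref{lem:base-change} now gives
$\zeta(\tilde s)=\delta^![R]=\delta^*R$ in $A_0(I)=\zz^I$.
\end{proof}

The question of positivity has become one about the closed set $B_{n+1}$,
and it can be answered by counting dimensions.

\begin{prop}\label{prop:support}
Suppose that $S$ is a variety of dimension $n$.
\begin{itemize}
\item[(i)] If $\dim h(S)<n$, then $\dim B_{n+1}<n$.
\item[(ii)] If $\dim h(S)=n$ and $p\in I$, then $\delta(p)$ lies on an
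$n$-dimensional component of $B_{n+1}$.
\end{itemize}
\end{prop}

\begin{proof}
The sets $B_k$ and $I$ depend only on which divisors occur in the family. We
may therefore replace $S$ by $h(S)$, with its universal family, and assume
that distinct points of $S$ give distinct divisors. Then (i) follows from
\eqref{eq:pure}.

For (ii), note that $d\geq n+1$, and that the points of $B_d\subseteq C^d$
are precisely the orderings of the divisors $E_z$. We first check that
$W_d\to B_d$ has finite fibers. A fiber is a closed set $F\subseteq S$ on
which $E_z$ is a fixed divisor $G$. The union of the $\cD_z$ for $z\in F$ is
closed in $X$, because $F$ is complete. It is not all of $X$, because it
misses $f(q)$ for any $q$ outside the support of $G$. So these $\cD_z$ are
combinations of finitely many prime divisors. By flatness they all have the
same degree in a projective embedding of $X$, so there are only finitely
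many of them, and $F$ is finite. It follows from \eqref{eq:pure} that every
component of $B_d$ has dimension $n$.

Now let $\mu\geq n+1$ be the \emph{largest} multiplicity of $p$ in any
$E_z$. Choose a point of $B_d$ whose first $\mu$ coordinates equal $p$, and
a component $V$ of $B_d$ containing it. Let $\pi:V\to C^\mu$ be the
projection to the first $\mu$ factors. The fiber $\pi^{-1}(p,\dots,p)$ is
nonempty and complete, and by the maximality of $\mu$ it is contained in the
affine variety
\[
\{p\}^\mu\times(C\smallsetminus\{p\})^{d-\mu}.
\]
Hence it is finite, and so $\dim\pi(V)=\dim V=n$.

The function field of $\pi(V)$ is generated by functions pulled back from
the $\mu$ factors, each of which contributes at most $1$ to the
transcendence degree. We can thus select $n$ factors such that $\pi(V)$
dominates their product. Since $\mu\geq n+1$, we can select one more. The
image of $V$ in the product of these $n+1$ factors is irreducible, closed
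and of dimension $n$, it contains $(p,\dots,p)$, and it lies in $B_{n+1}$.
As $\dim B_{n+1}\leq n$, it is a component of $B_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $S$ is a variety of dimension $n$, the theorem is the combination of
Propositions \ref{prop:class}, \ref{prop:restriction} and
\ref{prop:support}. If $S$ is a variety of smaller dimension, then
\eqref{eq:main} still holds by Proposition \ref{prop:class}. In this case
$\zeta(\tilde s)$ has negative dimension, so all $m_p$ vanish, as the
theorem asserts.

In general, write $[S]=\sum_\alpha\ell_\alpha[S_\alpha]$, where the
$S_\alpha$ are the irreducible components and $\ell_\alpha>0$. The cycles
$[C\times S]$ and $[\cD^m_S]$ are flat pullbacks of $[S]$
\cite[Lemma 1.7.1]{Fu98}, and $0^!$ is additive and commutes with proper
pushforward. So each $\fh_m$ and each $m_p$ is the sum, with weights
$\ell_\alpha$, of the corresponding quantities for the families over the
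$S_\alpha$. Here a point which is not an inflection point for $S_\alpha$ is
given multiplicity $0$. All the assertions now follow from the case of
varieties.
\end{proof}

Theorem \ref{thm:intro} is the case of Theorem \ref{thm:main} in which $S$
is a variety of dimension $n$.

\section{Special cases}\label{S:special}

Although this is not needed above, we conclude by computing $R$ in the two
classical cases. This also gives a quick proof that the $m_p$ are the usual
multiplicities there, as was shown in \cite[Theorem 1.5]{OZ18}. We continue
to assume that $I$ is finite. In both cases $C^{n+1}\times S$ is smooth, so
$\sigma_{n+1}$ is regular by \eqref{eq:pure}, and $R=\pr_*[W_{n+1}]$.

\subsection*{The Riemann-Hurwitz formula}
Let $X=S$ be a curve and $\cD$ the diagonal. Write $f$ as $v=g(t)$ in formal
coordinates at $p$ and $f(p)$. Modulo $(t-t_1)(t-t_2)$ we have
\[
v-g(t)\equiv\bigl(v-g(t_1)\bigr)-\frac{g(t_2)-g(t_1)}{t_2-t_1}\,(t-t_1),
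\]
and $W_2$ is cut out by the two coefficients. The first equation eliminates
$v$, so the difference quotient is a local equation for $R$. Setting
$t_1=t_2$, we find that $m_p$ is the order of vanishing of $g'$ at $p$.

\subsection*{The Pl\"ucker formula}
Let $\cD$ be the family of hyperplanes in $X=\PP^n$, and let $\sF$ be the
bundle on $C^{n+1}$ with fibers $H^0(f^*\sO(1)|_{p_1+\dots+p_{n+1}})$. Then
$W_{n+1}$ is the projectivized kernel of the evaluation map
\[
e:H^0(\PP^n,\sO(1))\otimes\sO_{C^{n+1}}\longrightarrow\sF .
\]
Let $A$ be the local ring of a prime divisor on $C^{n+1}$, a discrete
valuation ring. Since $\dim W_{n+1}\leq n$, the map $e$ is invertible over
the fraction field of $A$, and has corank at most $1$ over its residue
field. Its Smith normal form is thus $\mathrm{diag}(1,\dots,1,a)$ with
$a\neq0$, and $W_{n+1}$ becomes $\operatorname{Spec}A/(a)$ over $A$. Hence
$R$ is the divisor of $\det e$, and $\delta^*R$ is the divisor of the
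Wronskian.

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH85}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Grundlehren der mathematischen
Wissenschaften, vol.~267, Springer-Verlag, 1985.

\bibitem[EH83]{EH83}
D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal
rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[Fu98]{Fu98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer-Verlag, 1998.

\bibitem[Ma65]{Ma65}
A.~Mattuck, \emph{Secant bundles on symmetric products}, Amer. J. Math.
\textbf{87} (1965), 779--797.

\bibitem[OZ18]{OZ18}
B.~Osserman and A.~Zahariuc, \emph{A Riemann-Hurwitz-Pl\"ucker formula},
arXiv:1811.01279, 2018.

\bibitem[Sc64]{Sc64}
R.~L.~E. Schwarzenberger, \emph{The secant bundle of a projective variety},
Proc. London Math. Soc. (3) \textbf{14} (1964), 369--384.

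\bibitem[Va81]{Va81}
I.~Vainsencher, \emph{Counting divisors with prescribed singularities},
Trans. Amer. Math. Soc. \textbf{267} (1981), 399--422.

\end{thebibliography}

\end{document}
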